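\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\vphi}{\varphi}
\newcommand{\Lt}{L_{\mathrm{tot}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Optimal rate of convergence to the Hartree dynamics in the energy trace norm for compound Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
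We study the mean field dynamics of two interacting species of bosons, with magnetic vector potentials in $L^2_{\rm loc}(\R^3;\R^3)$. In the non-relativistic case we prove that, for all factorized data of finite energy, the $(k,l)$-particle reduced density matrices differ from the Hartree projections by at most $C(k+l)^2\e^{Ct}/N$ in the energy trace norm. The dependence on $k$, $l$ and $N$ is optimal, and the exponential growth in time cannot be avoided. In the semi-relativistic case we prove the same bound for $H^1_A$-data, without a cutoff and for all couplings strictly below the threshold of collapse. For data of finite energy the convergence persists, but there is no rate that is uniform in the data and the field.
\end{abstract}

\section{Introduction}

The subject of this paper is a gas of $N=N_1+N_2$ bosons in $\R^3$, of which $N_i$ belong to species $i$. Its Hamiltonian
\begin{equation}\label{ham}
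H_N=\sum_{i=1}^2\Big[\sum_{j=1}^{N_i}S_j^{(i)}+\frac1{N_i-1}\sum_{j<k}u^{(i,i)}(x_j^{(i)}-x_k^{(i)})\Big]
+\frac1{\sqrt{N_1N_2}}\sum_{j,k}u^{(1,2)}(x_j^{(1)}-x_k^{(2)})
\end{equation}
acts on $\mathcal H_N=L^2(\R^3)^{\otimes_sN_1}\otimes L^2(\R^3)^{\otimes_sN_2}$. Here $S^{(i)}_j$ is the kinetic energy
\[
S^{(i)}\in\Big\{\frac1{2m_i}D_{A_i}^2,\ \sqrt{m_i^2+D_{A_i}^2}\Big\},\qquad D_A=-\i\nabla+A,\quad m_i>0,
\]
in the variable $x_j^{(i)}$. The main examples of interactions are the Yukawa and Coulomb potentials
\begin{equation}\label{yukawa}
u^{(i,j)}(x)=\lambda^{(i,j)}\frac{\e^{-\mu^{(i,j)}|x|}}{|x|},\qquad\lambda^{(i,j)}\in\R,\quad\mu^{(i,j)}\ge0 .
\end{equation}
Given normalized $\psi_0,\vphi_0$, we compare
\begin{equation}\label{schr}
\Psi_{N,t}=\e^{-\i tH_N}\Psi_{N,0},\qquad\Psi_{N,0}=\psi_0^{\otimes N_1}\otimes\vphi_0^{\otimes N_2},
\end{equation}
with the solution of the Hartree system
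\begin{equation}\label{hartree}
\begin{split}
\i\partial_t\psi_t&=\big(S^{(1)}+u^{(1,1)}*|\psi_t|^2+R^{-1}u^{(1,2)}*|\vphi_t|^2\big)\psi_t,\\
\i\partial_t\vphi_t&=\big(S^{(2)}+u^{(2,2)}*|\vphi_t|^2+R\,u^{(1,2)}*|\psi_t|^2\big)\vphi_t,
\end{split}
\end{equation}
where $R=\sqrt{N_1/N_2}$.

For mixtures, convergence of the reduced density matrices in trace norm was obtained in \cite{MO}. Without magnetic field, the trace norm rate $1/N$ is known from \cite{CLS} for one species, from \cite{Lee1} for one semi-relativistic species, and from \cite{Lee2} for mixtures. Unbounded observables, such as the kinetic energy, require Sobolev trace norms. For \eqref{ham} these were studied by Anapolitanos, Hott and Hundertmark \cite{AHH}, whose paper is our starting point. Their rate deteriorates as one approaches the energy trace norm. At that endpoint they obtain convergence without a rate in the magnetic case, and they leave the semi-relativistic case open. We show that the rate is $1/N$ up to and including the endpoint. A detailed comparison with earlier work follows the main results.

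\subsection{General assumptions and global well-posedness of \eqref{hartree}}

Let $H^s_A$ be the domain of $(1+D_A^2)^{s/2}$, where $D_A^2$ is defined by its quadratic form. We always assume
\begin{itemize}[leftmargin=3.2em]
\item[(MF)] $N_1,N_2\ge2$, the ratio $R=\sqrt{N_1/N_2}$ is fixed, and $A_1,A_2\in L^2_{\rm loc}(\R^3;\R^3)$.
\end{itemize}
The magnetic and the semi-relativistic case are specified by
\begin{itemize}[leftmargin=3.2em]
\item[(RM)] $S^{(i)}=\frac1{2m_i}D_{A_i}^2$, $(\psi_0,\vphi_0)\in H^1_{A_1}\times H^1_{A_2}$, and the $u^{(i,j)}$ are real even functions with $(u^{(i,j)})^2\le K(1-\Delta)$ for some $K$;
\item[(RS)] $S^{(i)}=\sqrt{m_i^2+D_{A_i}^2}$, $(\psi_0,\vphi_0)\in H^{1/2}_{A_1}\times H^{1/2}_{A_2}$, and the $u^{(i,j)}$ are given by \eqref{yukawa}.
\end{itemize}
By Hardy's inequality, the potentials \eqref{yukawa} satisfy the bound in (RM). In the semi-relativistic case we must exclude collapse. Put
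\[
\cT(\rho)=\langle\sqrt\rho,|\nabla|\sqrt\rho\rangle,\qquad
\cD(\rho,\rho')=\iint\frac{\rho(x)\rho'(y)}{|x-y|}\,dx\,dy,\qquad
\mathsf M=\begin{pmatrix}R\lambda^{(1,1)}&\lambda^{(1,2)}\\ \lambda^{(1,2)}&R^{-1}\lambda^{(2,2)}\end{pmatrix}.
\]
\begin{itemize}[leftmargin=3.2em]
\item[(ST)] There is $\varepsilon\in(0,1)$ such that, for all probability densities $\rho_1,\rho_2$ with $\cT(\rho_i)<\infty$,
\[
(1-\varepsilon)\big(R\,\cT(\rho_1)+R^{-1}\cT(\rho_2)\big)+\frac12\sum_{i,j}\mathsf M_{ij}\cD(\rho_i,\rho_j)\ge0 .
\]
\end{itemize}
This condition is sharp up to the borderline case. If the inequality fails with $\varepsilon=0$, then dilating a product state shows that $H_N$ with $A_1=A_2=0$ is unbounded from below for every $N$.

In both cases let $\cQ_i$ be the form domain of $S^{(i)}$, with norm $\|f\|_{\cQ_i}=\|(1+S^{(i)})^{1/2}f\|$, and let $E_0=\max(\|\psi_0\|_{\cQ_1},\|\vphi_0\|_{\cQ_2})$. Unless stated otherwise, the constants $C,c,N_0>0$ depend only on $R$, the masses, the interactions and an upper bound for $E_0$. In particular they do not depend on $A_1,A_2$.

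\begin{theorem}\label{thm:wp}
Assume (MF) and either (RM), or (RS) and (ST). Then \eqref{hartree} has a unique global mild solution, which is continuous in $\cQ_1\times\cQ_2$ and $C^1$ in the dual space. It conserves the masses and the energy, and $\|\psi_t\|_{\cQ_1}+\|\vphi_t\|_{\cQ_2}\le C$. The distance in $\cQ_1\times\cQ_2$ between two such solutions grows at most by a factor $C\e^{Ct}$. In the semi-relativistic case, $H^1_{A_1}\times H^1_{A_2}$-regularity persists, and this norm grows at most by a factor $C\e^{Ct}$.
\end{theorem}

Most of this is known \cite{Ca,Len,AHH}. Appendix \ref{app:wp} contains a proof in the present generality.

\subsection{Main results}

For $0\le k\le N_1$ and $0\le l\le N_2$ with $k+l\ge1$, let $\gamma_{N,t}^{(k,l)}$ be the reduced density matrix of $\Psi_{N,t}$ for $k$ particles of the first and $l$ particles of the second species. Let $P_t^{(k,l)}$ be the projection onto $\psi_t^{\otimes k}\otimes\vphi_t^{\otimes l}$. For $\theta\in[0,1]$ we set
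\[
S_{k,l,\theta}=\sum_{j=1}^k(1+S_j^{(1)})^\theta+\sum_{j=1}^l(1+S_j^{(2)})^\theta,\qquad
d_\theta^{(k,l)}(t)=\tr\Big|S_{k,l,\theta}^{1/2}\big(\gamma_{N,t}^{(k,l)}-P_t^{(k,l)}\big)S_{k,l,\theta}^{1/2}\Big| .
\]
The case $\theta=1$ is the energy trace norm. The estimates below hold for all such $k,l,\theta$ and all $t\ge0$.

\begin{theorem}[Magnetic case]\label{thm:mag}
Assume (MF) and (RM).
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item For the initial state in \eqref{schr},
\begin{equation}\label{main}
d_\theta^{(k,l)}(t)\le C\,\frac{(k+l)^2\,\e^{Ct}}{N}.
\end{equation}
\item For an arbitrary normalized $\Psi_{N,0}\in\mathcal H_N$ of finite energy,
\[
d_\theta^{(k,l)}(t)\le C(k+l)^2\,\e^{Ct}\Big(\frac1N+d_1^{(1,0)}(0)+d_1^{(0,1)}(0)\Big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Semi-relativistic case]\label{thm:sr}
Assume (MF), (RS) and (ST), and let $N\ge N_0$. Then $H_N$ is bounded from below, and the following holds for \eqref{schr}.
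\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $X_0:=\max(\|(1+S^{(1)})\psi_0\|,\|(1+S^{(2)})\vphi_0\|)$ is finite, then
\[
d_\theta^{(k,l)}(t)\le CX_0^2\,\frac{(k+l)^2\,\e^{Ct}}{N}.
\]
\item For all data of finite energy, $d_\theta^{(k,l)}(t)\le C(k+l)^2\e^{Ct}\sqrt{\omega_N}$. Here, with $F_N(x)=\min(x,x^2/N)$,
\[
\omega_N:=\langle\psi_0,F_N(1+S^{(1)})\psi_0\rangle+\langle\vphi_0,F_N(1+S^{(2)})\vphi_0\rangle\longrightarrow0\quad\text{as }N\to\infty .
\]
\end{enumerate}
\end{theorem}

The next theorem shows that the form of \eqref{main} cannot be improved. It also shows that \eqref{main} is false for semi-relativistic data of finite energy.

\begin{theorem}[Optimality]\label{thm:opt}
Consider \eqref{schr} with the potentials \eqref{yukawa}.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item In the setting of Theorem \ref{thm:mag}(1) or \ref{thm:sr}(1), let $\lambda^{(1,2)}\ne0$ or $\lambda^{(1,1)}\lambda^{(2,2)}\ne0$. For every choice of the fields and the data there are $c_0,t_0>0$, independent of $N,k,l,\theta$, with
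\[
d_\theta^{(k,l)}(t)\ge c_0\,t^2\,\frac{(k+l)^2}{N}\qquad\text{for }0\le t\le t_0 .
\]
\item In the magnetic case with $A_1=A_2=0$, $m_i=\frac12$ and $R=1$, there are Coulomb potentials, a bounded set $\mathcal B\subset H^1\times H^1$ of data, and $c_0,\nu>0$ such that
\[
\liminf_{N\to\infty}\ \sup_{(\psi_0,\vphi_0)\in\mathcal B}N\,d_0^{(1,1)}(t)\ge c_0\e^{2\nu t}-C\qquad\text{for all }t\ge0 .
\]
\item In the semi-relativistic case, assume (ST) and $\lambda^{(1,1)}\ne0$. There are $c_0,t_0,\bar E>0$ with the following property. For every $N\ge N_0$ and $0<t\le t_0$ there are bounded vector potentials and data with $E_0\le\bar E$ for which $d_1^{(1,0)}(t)\ge c_0t$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Assume (MF) and (RM), and let $\mathcal A$ be a $(k,l)$-particle observable such that $\mathcal A'=S_{k,l,1}^{-1/2}\mathcal AS_{k,l,1}^{-1/2}$ is bounded. Then the expectations of $\mathcal A$ in the state \eqref{schr} and in $\psi_t^{\otimes k}\otimes\vphi_t^{\otimes l}$ differ by at most $C\|\mathcal A'\|(k+l)^2\e^{Ct}/N$. This applies to the kinetic energy per particle of each species separately.
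\end{corollary}

\begin{proof}
The difference is $\tr\big(\mathcal A'S_{k,l,1}^{1/2}(\gamma_{N,t}^{(k,l)}-P_t^{(k,l)})S_{k,l,1}^{1/2}\big)$, so \eqref{main} applies.
\end{proof}

\begin{remark}
\begin{enumerate}[label=\arabic*),leftmargin=1.6em,itemsep=1pt]
\item For $\theta<1$, Theorems 1.2 and 1.3 of \cite{AHH} give a bound of order $(k+l)\big(\frac{k+l}N\big)^{(1-\theta)/2}$. We raise the exponent $(1-\theta)/2$ to $1$ and include $\theta=1$, with no stronger hypothesis on the data. In the semi-relativistic case we also replace a double exponential in time by a single one, and we allow magnetic fields.

\item The results are new for one species as well, which is the case $u^{(1,2)}=0$, $l=0$. The best earlier rate in the energy trace norm that we know of is $N^{-1/2}$. It was proved by Mitrouskas, Petrat and Pickl \cite{MPP} for $A=0$ and $H^2$-data. For a regularized Coulomb potential, the rate $N^{-1/4}$ was obtained in \cite{Lu} for smooth $A$ and $H^3_A$-data, and in \cite{MiS} for semi-relativistic $H^2$-data. For $\theta<1$ see also \cite{AH,Ho}.

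\item Instead of (ST), \cite{AHH} assumes that the negative parts of the couplings satisfy $\lambda^{(i,i)}_-<\frac4\pi$ and $(\lambda_-^{(1,2)})^2<(\frac4\pi-\lambda_-^{(1,1)})(\frac4\pi-\lambda_-^{(2,2)})$. By the Cauchy--Schwarz inequality for $\cD$, (ST) holds even if $\frac4\pi$ is replaced here by the Chandrasekhar constant $\inf_\rho2\cT(\rho)/\cD(\rho,\rho)$, which is larger \cite{Len}. It also holds whenever $\mathsf M\ge0$.

\item Several of our tools are borrowed. The projections $p,q$ and the averaging in Lemma \ref{lem:pair} come from Pickl's method \cite{Pi,KP}, as used in \cite{AHH}. Energy conservation was used in \cite{KP,MPP} to control the kinetic energy outside the condensate. Sobolev bounds for the collision operator, and estimates for $H_N^2$ in the spirit of Lemma \ref{lem:second}, go back to \cite{EY,ElS}. What we add is a closed Gronwall inequality that is \emph{linear} in the energy trace distance. No square root is lost, and no Bogoliubov approximation is needed.

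\item The example in Theorem \ref{thm:opt}(3) uses a magnetic field. We do not decide whether the rate $1/N$ holds for semi-relativistic $H^{1/2}$-data when $A_1=A_2=0$. Nor do we claim that the modulus $\sqrt{\omega_N}$ is sharp.
\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{thm:mag} and \ref{thm:sr}}

Since $S_{k,l,\theta}^{1/2}S_{k,l,1}^{-1/2}$ is a contraction, it suffices to treat $\theta=1$. We first bound all marginals linearly in terms of two one-particle quantities, $\kappa$ and $\beta$. Energy conservation then bounds $\kappa$ by $\beta$, and Duhamel's formula closes the estimate for $\beta$.

\subsection{Notation and two-body estimates}

We number the particles by $a=1,\dots,N$. Particle $a$ inherits from its species the operators $S_a$ and $D_a$, the space $\cQ$, and the orbital $\phi_a\in\{\psi_t,\vphi_t\}$. We put
\[
L_a=1+S_a,\qquad\Lambda_a=(1+D_a^2)^{1/2},\qquad p_a=|\phi_a\rangle\langle\phi_a|,\qquad q_a=1-p_a .
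\]
The operator $L_a$ is comparable to $\Lambda_a^2$ in the magnetic case and to $\Lambda_a$ in the semi-relativistic case. We write
\[
H_N=\sum_aS_a+\sum_{a<b}g_{ab}v_{ab},\qquad h_a=S_a+\sum_{b\ne a}g_{ab}\bar v_{ab}.
\]
Here $0<g_{ab}\le C/N$ is the prefactor in \eqref{ham}, $v_{ab}=u(x_a-x_b)$ with the appropriate potential $u$, and $\bar v_{ab}=(u*|\phi_b|^2)(x_a)$. Then \eqref{hartree} reads $\i\partial_t\phi_a=h_a\phi_a$.

We abbreviate $\Psi=\Psi_{N,t}$ and $\langle O\rangle=\langle\Psi,O\Psi\rangle$. For a set $B$ of particles, $\gamma_B$ is the reduced density matrix of $\Psi$, and
\begin{gather*}
\Omega_B=\bigotimes_{a\in B}\phi_a,\qquad P_B=\prod_{a\in B}p_a,\qquad Q_B=1-P_B,\qquad L_B=\sum_{a\in B}L_a,\\
d_B=\tr\big|L_B^{1/2}(\gamma_B-P_B)L_B^{1/2}\big| .
\end{gather*}
For the set of all particles we write $\Omega$ and $\Lt$. The partial inner product with a function $f$ of the variables in $B$ is denoted by $\langle f|_B$. Finally, let
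\[
r_a=(\gamma_a-p_a)\phi_a,\qquad
\beta=\max_a\|r_a\|_{\cQ},\qquad
\kappa=\max_a\|L_a^{1/2}q_a\Psi\|^2,\qquad
\alpha=\max_a\|q_a\Psi\|^2 .
\]
Since $\|q_a\Psi\|^2=-\langle\phi_a,r_a\rangle$, we have $\alpha\le\min(\beta,\kappa)$.

We use the following facts, valid for $A\in L^2_{\rm loc}$ in any dimension \cite{Si}. The space $C_c^\infty$ is dense in $H^1_A$, and the diamagnetic inequalities $|\nabla|f||\le|D_Af|$ and $|\e^{-sD_A^2}f|\le\e^{s\Delta}|f|$ hold.

\begin{lemma}\label{lem:two}
Let $v=v_{ab}$, $\Lambda_+=\max(\Lambda_a,\Lambda_b)$ and $\Lambda_-=\min(\Lambda_a,\Lambda_b)$. The following operators are bounded, with norms depending only on $K$:
\begin{align*}
&\text{\rm(a)}\ \ v\Lambda_-^{-1}, &&\text{\rm(b)}\ \ \Lambda_a\Lambda_b^{-1}v\Lambda_+^{-1},\\
&\text{\rm(c)}\ \ \Lambda_a^{1/2}\Lambda_b^{-1/2}v(\Lambda_a\Lambda_b)^{-1/2}, &&\text{\rm(d)}\ \ \Lambda_a^{1/2}\Lambda_b^{-1}v\Lambda_+^{-1/2}.
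\end{align*}
\end{lemma}

\begin{proof}
The diamagnetic inequality gives $v^2\le K\Lambda_a^2$ and $v^2\le K\Lambda_b^2$. This proves (a), because $\Lambda_-^{-1}=\Lambda_a^{-1}1(\Lambda_a\le\Lambda_b)+\Lambda_b^{-1}1(\Lambda_a>\Lambda_b)$.

For (b), let $\Phi\in C_c^\infty(\R^6)$ and assume first that $u$ is smooth. Since $D_a+D_b$ commutes with functions of $x_a-x_b$,
\[
D_a\Lambda_b^{-1}v\Phi=\Lambda_b^{-1}v\,(D_a+D_b)\Phi-\Lambda_b^{-1}D_b\,v\Phi .
\]
The operators $\Lambda_b^{-1}v$ and $\Lambda_b^{-1}D_b$ are bounded, so $\|\Lambda_a\Lambda_b^{-1}v\Phi\|\le C\|\Lambda_+\Phi\|$. By Jensen's inequality, mollifying $u$ does not increase $K$. Hence the estimate extends to general $u$ by lower semicontinuity, and to general $\Phi$ by density.

For (c) and (d), apply the three lines theorem to the matrix elements of
\[
(\Lambda_a\Lambda_b^{-1})^zv\Lambda_+^{-z}\Lambda_-^{z-1}\qquad\text{and}\qquad\Lambda_a^z\Lambda_b^{-1}v\Lambda_+^{-z}
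\]
between vectors of compact joint spectral support. On $\re z=0$ use (a), on $\re z=1$ use (b), and evaluate at $z=\frac12$.
\end{proof}

By (a) and the operator monotonicity of the square root,
\begin{equation}\label{vb}
|v_{ab}|\le C\Lambda_a\le CL_a,\qquad\|v_{ab}\Phi\|\le C\|L_a^{1/2}L_b^{1/2}\Phi\| .
\end{equation}
By (b) and (c),
\begin{equation}\label{key}
\|L_a^{1/2}L_b^{-1/2}v_{ab}\Phi\|\le C\begin{cases}\|(L_a+L_b)^{1/2}\Phi\|&\text{in the magnetic case},\\ \|L_a^{1/2}L_b^{1/2}\Phi\|&\text{in the semi-relativistic case}.\end{cases}
\end{equation}
Since $(u*(\overline{f_1}f_2))f_3=\langle f_1|_b\,v_{ab}(f_3\otimes f_2)$, it follows that
\begin{equation}\label{tri}
\|(u*(\overline{f_1}f_2))f_3\|_{\cQ}\le C\|f_1\|_{\cQ}\|f_2\|_{\cQ}\|f_3\|_{\cQ}.
\end{equation}
By (b), the same holds with $H^1_A$ in place of $\cQ$. Together with Theorem \ref{thm:wp}, these bounds show that $p_a$, $q_a$ and $\bar v_{ab}$ are bounded on $L^2$ and on $\cQ$, uniformly in time.

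The next lemma is proved in Appendix \ref{app:st}. With \eqref{vb}, it shows that $H_N$ is a closed semibounded form on $\dom\Lt^{1/2}$.

\begin{lemma}\label{lem:st}
Assume (RM), or assume (RS), (ST) and $N\ge N_0$. For every set $I$ of particles,
\[
H_I:=\sum_{a\in I}S_a+\sum_{a<b,\ a,b\in I}g_{ab}v_{ab}\ \ge\ cL_I-C|I|\qquad\text{on }L^2(\R^{3|I|}).
\]
\end{lemma}

\subsection{Reduction to one-particle quantities}

\begin{lemma}\label{lem:pair}
Let $|B|\le\frac12\min(N_1,N_2)$ and $b\notin B$. Let $J$ be the set of particles outside $B$ that belong to the species of $b$. Let $G$ be a function of the variables in $B\cup\{b\}$, and put $\eta=\langle\Omega_{B\cup\{b\}}|_{B\cup\{b\}}\Psi$. If $\Phi$ is symmetric in the particles of $J$, then
\[
|\langle G\otimes\eta,q_b\Phi\rangle|\le C\|\Phi\|\Big(\frac{\|G\|^2}N+\min\big\{\alpha\|G\|^2,\ \kappa\|L_b^{-1/2}G\|^2\big\}\Big)^{1/2}.
\]
\end{lemma}

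\begin{proof}
Let $\Xi_b=q_bG\otimes\eta$. For $b'\in J$, let $\Xi_{b'}$ be its image under the exchange of $b$ and $b'$. By symmetry, the left side equals $|\langle|J|^{-1}\sum_{b'\in J}\Xi_{b'},\Phi\rangle|$, and $|J|\ge cN$. We have $\|\Xi_{b'}\|\le\|G\|$. For $b'\ne b$, and for $M=1$ or $M=L^{1/2}$,
\[
|\langle\Xi_b,\Xi_{b'}\rangle|=\big|\langle M_b^{-1}M_{b'}q_{b'}\Xi_b,\ M_{b'}^{-1}M_bq_b\Xi_{b'}\rangle\big|\le\|M_b^{-1}q_bG\|^2\,\|M_{b'}q_{b'}\Psi\|^2 .
\]
Since $q_b$ is bounded on the dual of $\cQ$, we have $\|M_b^{-1}q_bG\|\le C\|M_b^{-1}G\|$. Expanding the squared norm of the average gives the claim.
\end{proof}

\begin{lemma}\label{lem:static}
For every nonempty $B$,
\[
d_B\le C|B|^2\Big(\kappa+\beta+\frac1N\Big).
\]
Conversely, $\kappa+\beta\le C\max_ad_{\{a\}}$.
\end{lemma}

\begin{proof}
The converse follows from $q_a\gamma_aq_a=q_a(\gamma_a-p_a)q_a$, the boundedness of $q_a$ on $\cQ$, and $\|L_a^{-1/2}\phi_a\|\le1$.

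Let $n=|B|$. We always have $d_B\le Cn(1+\kappa)$, so we may assume $n\le\frac12\min(N_1,N_2)$. With $\zeta=Q_B\gamma_B\Omega_B$,
\begin{equation}\label{blocks}
\gamma_B-P_B=Q_B\gamma_BQ_B-\|Q_B\Psi\|^2P_B+|\zeta\rangle\langle\Omega_B|+|\Omega_B\rangle\langle\zeta| .
\end{equation}
For $a\in B'\subset B$ we have $Q_{B'}\le\sum_{b\in B'}q_b$ and $Q_{B'}=q_a+p_aQ_{B'\setminus\{a\}}$. Hence
\begin{equation}\label{QB}
\|Q_{B'}\Psi\|^2\le n\alpha,\qquad\|L_a^{1/2}Q_{B'}\Psi\|^2\le Cn\kappa .
\end{equation}
Also $\|L_B^{1/2}\Omega_B\|^2\le Cn$. The first two terms of \eqref{blocks} therefore contribute at most $Cn^2\kappa$ to $d_B$. For the last two terms it suffices to prove
\begin{equation}\label{zeta}
\|L_a^{1/2}\zeta\|\le Cn\big(\kappa+\beta+N^{-1}\big)\qquad\text{for each }a\in B .
\end{equation}
Relabel so that $B=\{1,\dots,n\}$ and $a=1$. We write $P_{>j}$ for $P_{\{j+1,\dots,n\}}$ and $Q_{<j}$ for $Q_{\{1,\dots,j-1\}}$. Sorting by the last index that carries a $q$ gives
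\begin{equation}\label{tele}
Q_B=\sum_{j=1}^nq_jP_{B\setminus\{j\}}+\sum_{j=2}^nQ_{<j}\,q_jP_{>j}.
\end{equation}

For the first sum, write $q_jP_{B\setminus\{j\}}\gamma_B\Omega_B=e_j\otimes\Omega_{B\setminus\{j\}}$. For $f\in L^2(\R^3)$,
\[
\langle f,e_j\rangle=\langle f,q_jr_j\rangle-\big\langle Q_{B\setminus\{j\}}\Psi,\ (|\phi_j\rangle\langle f|)_j\,q_j\Psi\big\rangle .
\]
Thus $\|e_j\|_{\cQ}\le C\beta+\sqrt{n\alpha\kappa}$. The terms with $j\ge2$ remain mutually orthogonal after $L_1^{1/2}$ is applied. So the first sum contributes at most $C\sqrt n\,(\beta+\sqrt n\,\kappa)$ to \eqref{zeta}.

In the second sum, the vectors $\zeta_j=L_1^{1/2}Q_{<j}q_jP_{>j}\gamma_B\Omega_B$ are again mutually orthogonal. For a function $G$ of the variables in $B$,
\[
\langle G,\zeta_j\rangle=\big\langle G\otimes\langle\Omega_B|_B\Psi,\ q_j\Phi_j\big\rangle,\qquad\Phi_j=L_1^{1/2}Q_{<j}P_{>j}\Psi .
\]
Lemma \ref{lem:pair}, applied with the set $B\setminus\{j\}$ and $b=j$, and \eqref{QB} give $\|\zeta_j\|^2\le Cn\kappa(\alpha+N^{-1})$. Summing over $j$ proves \eqref{zeta}.
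\end{proof}

\subsection{The kinetic energy outside the condensate}

The number $\delta E=\langle H_N\rangle-\langle\Omega,H_N\Omega\rangle$ does not depend on time. It vanishes for the initial state in \eqref{schr}.

\begin{lemma}\label{lem:en}
We have $\kappa\le C\big(\beta+N^{-1}+N^{-1}|\delta E|\big)$.
\end{lemma}

\begin{proof}
Put $c_{ab}=\langle\Omega,v_{ab}\Omega\rangle$ and $w_{ab}=v_{ab}-\bar v_{ab}-\bar v_{ba}+c_{ab}$. Then
\begin{equation}\label{W}
H_N=\sum_ah_a+W-\sum_{a<b}g_{ab}c_{ab},\qquad W=\sum_{a<b}g_{ab}w_{ab},\qquad p_aw_{ab}p_a=p_bw_{ab}p_b=0 .
\end{equation}
Consequently $\delta E=\sum_a\tr h_a(\gamma_a-p_a)+\langle W\rangle$. From
\[
\gamma_a-p_a=q_a\gamma_aq_a+|r_a\rangle\langle\phi_a|+|\phi_a\rangle\langle r_a|+\|q_a\Psi\|^2p_a
\]
we obtain $\tr h_a(\gamma_a-p_a)\ge\langle q_aS_aq_a\rangle-C\beta$.

Fix $a<b$, and let $P=p_ap_b$, $\Pi=q_aq_b$ and $\Pi'=1-P-\Pi$. By \eqref{W},
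\[
\langle w_{ab}\rangle=2\re\langle Pv_{ab}\Pi\rangle+\big\langle(\Pi+\Pi')w_{ab}(\Pi+\Pi')\big\rangle .
\]
We apply Lemma \ref{lem:pair} with $B=\{a\}$, $G=v_{ab}(\phi_a\otimes\phi_b)$ and $\Phi=q_a\Psi$. Since $\|G\|\le C$ by \eqref{vb}, the first term is $O(\alpha+N^{-1})$. In the second term, $w_{ab}-v_{ab}$ is bounded and contributes $O(\alpha)$. By \eqref{vb},
\[
\||v_{ab}|^{1/2}\Pi'\Psi\|\le C\sqrt\alpha,\qquad\||v_{ab}|^{1/2}\Pi\Psi\|\le C\sqrt\kappa .
\]
Therefore
\[
\delta E\ge\sum_a\langle q_aS_aq_a\rangle+\sum_{a<b}g_{ab}\langle q_aq_bv_{ab}q_aq_b\rangle-CN\big(\beta+\sqrt{\alpha\kappa}+N^{-1}\big).
\]
The operators in the two sums commute with every $q_a$. With $\Psi_I=\prod_{a\in I}q_a\prod_{a\notin I}p_a\,\Psi$, the two sums add up to $\sum_I\langle\Psi_I,H_I\Psi_I\rangle$. By Lemma \ref{lem:st} and symmetry, this is at least $cN\kappa-CN\alpha$. Since $\alpha\le\beta$, Young's inequality finishes the proof.
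\end{proof}

\subsection{The magnetic case}

The first part of this subsection applies to both cases. Fix $a$ and $f\in\cQ$ with $\|L_a^{-1/2}f\|\le1$. Let $Z=|\phi_a\rangle\langle f|$ act on particle $a$, and put
\[
O_{ab}=[Z,\ v_{ab}-\bar v_{ab}] .
\]
Both $Z$ and $Z^*$ preserve the form domain of $H_N$. Moreover $\Psi$ is continuous in this domain and $C^1$ in its dual. So we may differentiate $\langle f,\gamma_a\phi_a\rangle=\langle Z\rangle$. Using $[Z,H_N]=[Z,h_a]+\sum_bg_{ab}O_{ab}$ and $\i\partial_t\phi_a=h_a\phi_a$, we find
\begin{equation}\label{req}
\i\partial_t\langle f,r_a\rangle=\langle f,h_ar_a\rangle+\sum_{b\ne a}g_{ab}\langle O_{ab}\rangle .
\end{equation}
Let $\sigma(t)$ be the supremum of $|\langle O_{ab}\rangle|$ over all $a\ne b$ and all such $f$. By duality, \eqref{req} says that $\i\partial_tr_a=S_ar_a+F_a$ with $\|F_a\|_{\cQ}\le C(\beta+\sigma)$. The group $\e^{-\i tS_a}$ is unitary on $\cQ$, so Duhamel's formula gives
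\begin{equation}\label{duh}
\beta(t)\le\beta(0)+C\int_0^t\big(\beta(s)+\sigma(s)\big)\,ds .
\end{equation}

We call a two-body form $O$ \emph{admissible} if
\[
|\langle\Phi',O\Phi\rangle|\le C\|(L_a+L_b)^{1/2}\Phi'\|\,\|(L_a+L_b)^{1/2}\Phi\| .
\]
If in addition $\langle\Omega,O\Omega\rangle=0$, then Lemma \ref{lem:static} yields
\begin{equation}\label{adm}
|\langle O\rangle|=\big|\tr O(\gamma_{\{a,b\}}-P_{\{a,b\}})\big|\le Cd_{\{a,b\}}\le C(\kappa+\beta+N^{-1}).
\end{equation}
We have $\langle\Omega,O_{ab}\Omega\rangle=0$, because $p_b(v_{ab}-\bar v_{ab})p_b=0$. The norm of $Z$ on $\cQ$ is at most $C$. Hence $[Z,\bar v_{ab}]$ is admissible, and by \eqref{vb} so is $v_{ab}Z$. For the remaining term of $O_{ab}$ we use $Z^*\Phi'=f\otimes\langle\phi_a|_a\Phi'$, which gives
\begin{equation}\label{Zv}
|\langle\Phi',Zv_{ab}\Phi\rangle|\le\|L_b^{1/2}\Phi'\|\,\|L_a^{1/2}L_b^{-1/2}v_{ab}\Phi\| .
\end{equation}

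\begin{proof}[Proof of Theorem \ref{thm:mag}]
By \eqref{Zv} and \eqref{key}, $O_{ab}$ is admissible. So \eqref{adm} gives $\sigma\le C(\kappa+\beta+N^{-1})$. Put
\[
\delta_0=N^{-1}+d_1^{(1,0)}(0)+d_1^{(0,1)}(0).
\]
At $t=0$, Lemma \ref{lem:static} gives $\kappa+\beta\le C\delta_0$ and $d_{\{a,b\}}\le C\delta_0$. With \eqref{vb} this implies $|\delta E|\le CN\delta_0$. By Lemma \ref{lem:en}, $\kappa\le C(\beta+\delta_0)$ at all times.

Now \eqref{duh} and Gronwall's inequality give $\kappa+\beta\le C\e^{Ct}\delta_0$. Lemma \ref{lem:static} turns this into part (2). Part (1) is the special case $\delta_0=1/N$.
\end{proof}

\subsection{The semi-relativistic case with $H^1_A$-data}

Let $X=X(t)=CX_0\e^{Ct}$ be the bound for $\|L_a\phi_a\|$ given by Theorem \ref{thm:wp}. To obtain a single exponential in the end, we must ensure that $X$ occurs only together with a factor $1/N$. Let $T_a=q_aL_aq_a$.

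\begin{lemma}\label{lem:second}
For $N\ge N_0$ and $a\ne b$ we have $\|L_a^{1/2}L_b^{1/2}q_aq_b\Psi\|^2\le C(\kappa+X^2/N)$.
\end{lemma}

\begin{proof}
Let $T=\sum_aT_a$, and let $\mathsf e=\langle\Omega,H_N\Omega\rangle$, which is $O(N)$ and constant in time. We first show that every normalized $\Phi\in\dom\Lt$ satisfies
\begin{equation}\label{H2}
\|T\Phi\|^2\le C\big(\|(H_N-\mathsf e)\Phi\|^2+N\langle T\rangle_\Phi+NX^2\big),
\end{equation}
where $\langle\cdot\rangle_\Phi$ is the expectation in $\Phi$. Write
\[
H_N=(H_{\{a\}^c}-1)+L_a+V_a,\qquad V_a=\sum_{b\ne a}g_{ab}v_{ab}.
\]
We have $\frac12T_b-C\le L_b\le2T_b+C$. Lemma \ref{lem:st}, applied to $T_a^{1/2}\Phi$, therefore gives
\[
\langle T_a\Phi,(H_{\{a\}^c}-1-\mathsf e)\Phi\rangle\ge c\sum_{b\ne a}\langle T_aT_b\rangle_\Phi-CN\langle T_a\rangle_\Phi .
\]
Since $q_aL_a=T_a+q_aL_ap_a$,
\[
\re\langle T_a\Phi,(L_a+V_a)\Phi\rangle\ge\tfrac12\|T_a\Phi\|^2-X^2-\|V_a\Phi\|^2 .
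\]
By \eqref{vb},
\[
\|V_a\Phi\|^2\le\frac CN\sum_{b\ne a}\langle(T_a+1)(T_b+1)\rangle_\Phi .
\]
We sum over $a$. For $N\ge N_0$ the terms $\frac CN\langle T_aT_b\rangle_\Phi$ are absorbed, and we get
\[
\re\langle T\Phi,(H_N-\mathsf e)\Phi\rangle\ge c\|T\Phi\|^2-CN\langle T\rangle_\Phi-CNX^2 .
\]
This implies \eqref{H2}.

Next we check that $\dom H_N=\dom\Lt$. Let $H^\tau$ be $H_N$ with the interaction multiplied by $\tau\in[0,1]$. By convexity, Lemma \ref{lem:st} holds for $H^\tau$, and hence so does \eqref{H2}, uniformly in $\tau$. For fixed $N$ the operator $\Lt-T$ is bounded. Therefore $\|\Lt\Phi\|\le C'(\|H^\tau\Phi\|+\|\Phi\|)$ on $\dom\Lt$, where $C'$ may depend on $N$ and $X$ but not on $\tau$. The interaction is $\Lt$-bounded by \eqref{vb}. Finitely many applications of the Kato--Rellich theorem now lead from $\tau=0$ to $\tau=1$.

In particular $\Psi\in\dom\Lt$ at all times. By \eqref{W},
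\[
(H_N-\mathsf e)\Omega=\sum_aq_ah_a\Omega+\sum_{a<b}g_{ab}\,q_aq_bv_{ab}\Omega ,
\]
and this is an orthogonal sum. At $t=0$ its squared norm is at most $CNX_0^2$. Since $\|(H_N-\mathsf e)\Psi\|$ is conserved, \eqref{H2} gives $\|T\Psi\|^2\le C(N^2\kappa+NX^2)$. By symmetry, $\langle T_aT_b\rangle\le CN^{-2}\|T\Psi\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sr}(1)]
Let $\Pi=q_aq_b$. Since $1-\Pi=p_a+q_ap_b$, we have
\[
\|L_a^{1/2}L_b^{1/2}(1-\Pi)\Phi\|\le C\|(L_a+L_b)^{1/2}\Phi\| .
\]
By \eqref{Zv} and \eqref{key}, the form $O_{ab}-Zv_{ab}\Pi$ is admissible. Its expectation in $\Omega$ vanishes, so it obeys \eqref{adm}. It remains to estimate $\langle q_bZv_{ab}\Pi\rangle$ and $\langle p_bZv_{ab}\Pi\rangle$.

By \eqref{Zv}, \eqref{key} and Lemma \ref{lem:second},
\[
|\langle q_bZv_{ab}\Pi\rangle|\le C\sqrt\kappa\,\|L_a^{1/2}L_b^{1/2}\Pi\Psi\|\le C(\kappa+X^2/N).
\]
The other term is
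\[
\langle p_bZv_{ab}\Pi\rangle=\langle\Gamma\otimes\eta,\Pi\Psi\rangle,\qquad\Gamma=v_{ab}(f\otimes\phi_b),\quad\eta=\langle\Omega_{\{a,b\}}|_{\{a,b\}}\Psi .
\]
The adjoints of the operators (d) and (c) in Lemma \ref{lem:two} give
\[
\|\Lambda_+^{-1/2}\Gamma\|\le CX,\qquad\|(\Lambda_a\Lambda_b)^{-1/2}\Gamma\|\le C .
\]
Define $G_1=L_a^{-1/2}1(\Lambda_a\ge\Lambda_b)\Gamma$ and $G_2=L_b^{-1/2}1(\Lambda_a<\Lambda_b)\Gamma$. Then
\[
\Gamma=L_a^{1/2}G_1+L_b^{1/2}G_2,\qquad\|G_1\|+\|G_2\|\le CX,\qquad\|L_b^{-1/2}G_1\|+\|L_a^{-1/2}G_2\|\le C .
\]
We apply Lemma \ref{lem:pair} to $G_1$, with $B=\{a\}$ and $\Phi=L_a^{1/2}q_a\Psi$. For $G_2$ we do the same with $a$ and $b$ exchanged. This gives
\[
|\langle p_bZv_{ab}\Pi\rangle|\le C\sqrt\kappa\,(X^2/N+\kappa)^{1/2}.
\]

Altogether $\sigma\le C(\kappa+\beta+X^2/N)$. Here $\beta(0)=0$, and $\kappa\le C(\beta+N^{-1})$ by Lemma \ref{lem:en}. So \eqref{duh} and Gronwall's inequality give $\kappa+\beta\le CX_0^2\e^{Ct}/N$. Lemma \ref{lem:static} completes the proof.
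\end{proof}

\subsection{The semi-relativistic case with data of finite energy}

\begin{proof}[Proof of Theorem \ref{thm:sr}(2)]
By dominated convergence $\omega_N\to0$, and $\omega_N\le2E_0^2$. At $t=0$, let $\tilde\phi_a$ be the normalization of $1(L_a\le N)\phi_a$. All objects built from these data carry a tilde. For $N\ge N_0$, the spectral theorem gives at $t=0$
\[
\|L_a\tilde\phi_a\|^2\le CN\omega_N,\qquad\|\phi_a-\tilde\phi_a\|_{\cQ}^2\le C\omega_N,\qquad1-\omega_N/N\le\langle\phi_a,\tilde\phi_a\rangle\le1 .
\]
By part (1), $\tilde d_B(t)\le C|B|^2\e^{Ct}\omega_N$.

The last two estimates also give $\|L_a^{1/2}(\Psi_{N,0}-\tilde\Psi_{N,0})\|^2\le C\omega_N$. The form of $H_N+CN$ is conserved, and it is comparable to that of $\Lt$. By symmetry we conclude that, at all times,
\[
\|L_a^{1/2}(\Psi-\tilde\Psi)\|^2\le C\omega_N,\qquad\|L_a^{1/2}\Psi\|+\|L_a^{1/2}\tilde\Psi\|\le C .
\]
For any two vectors, $\tr\big||\Phi\rangle\langle\Phi|-|\Phi'\rangle\langle\Phi'|\big|\le\|\Phi-\Phi'\|(\|\Phi\|+\|\Phi'\|)$, and partial traces contract the trace norm. Hence
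\[
\tr|L_B^{1/2}(\gamma_B-\tilde\gamma_B)L_B^{1/2}|\le C|B|\sqrt{\omega_N}.
\]
Theorem \ref{thm:wp} gives $\|L_a^{1/2}(\Omega_B-\tilde\Omega_B)\|\le C|B|\e^{Ct}\sqrt{\omega_N}$ for $a\in B$. In the same way, this yields
\[
\tr|L_B^{1/2}(P_B-\tilde P_B)L_B^{1/2}|\le C|B|^2\e^{Ct}\sqrt{\omega_N}.
\]
The triangle inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}

\subsection{The dependence on $k$, $l$ and $N$}

In this subsection constants may depend on the fields and the data, and $t\le1$. Let $B_i$ be the set of all particles of species $i$. We claim that
\begin{equation}\label{low}
\|Q_{B_i}\Psi\|\ge ct\qquad\text{for }0\le t\le t_0,\quad i=1,2 .
\end{equation}
This implies part (1). Indeed, with $\Psi_I$ as in the proof of Lemma \ref{lem:en}, the weights $\|\Psi_I\|^2$ define a random set $I$ whose law is invariant under permutations within each species. If $B$ consists of $k$ particles of the first and $l$ particles of the second species, then
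\[
\|Q_B\Psi\|^2=\mathbb P(I\cap B\ne\emptyset)\ge\max\Big(\frac k{N_1}\|Q_{B_1}\Psi\|^2,\ \frac l{N_2}\|Q_{B_2}\Psi\|^2\Big).
\]
Since $S_{k,l,\theta}\ge k+l$, we also have $d_\theta^{(k,l)}\ge(k+l)\tr|\gamma_B-P_B|\ge(k+l)\|Q_B\Psi\|^2$.

To prove \eqref{low}, choose a type of pair that involves species $i$ and has nonzero coupling. Let $\mathcal P$ be the set of pairs $a<b$ of this type. For these pairs,
\[
q_aq_bv_{ab}(\phi_a\otimes\phi_b)=w_{ab}(\phi_a\otimes\phi_b)\ne0 .
\]
Otherwise $u(x-y)-u(x'-y)-u(x-y')+u(x'-y')$ would vanish on a subset of $\R^{12}$ of positive measure. This function is real analytic on the connected set where $\{x,x'\}\cap\{y,y'\}=\emptyset$, and it is unbounded, which is a contradiction.

So we can choose $H^1_A$-functions $f\perp\phi_a$ and $f'\perp\phi_b$ with $\langle f\otimes f',v_{ab}(\phi_a\otimes\phi_b)\rangle=1$ at $t=0$. Let them evolve by the linear equations generated by $h_a$ and $h_b$. This preserves the orthogonality. By \eqref{tri} it also preserves $H^1_A$. Define
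\[
\Theta=\frac1N\sum_{(a,b)\in\mathcal P}f(x_a)f'(x_b)\,\Omega_{\{a,b\}^c}.
\]
Then $\|\Theta\|\le C$ and $Q_{B_i}\Theta=\Theta$. By continuity, $\re\langle\Theta,W\Omega\rangle\ge c$ for small $t$, uniformly in $N$.

We next show that $\|W\Omega\|+\|W\Theta\|\le C$. The first bound follows by orthogonality. The vector $W\Theta$ is a sum of terms of norm $O(N^{-2})$, indexed by $(a,b)\in\mathcal P$ and by the pair $(a',b')$ on which $w$ acts. By \eqref{W}, the $I$-component of such a term vanishes unless
\[
\{a,b\}\,\triangle\,\{a',b'\}\subset I\subset\{a,b\}\cup\{a',b'\}.
\]
For a given $I$ with $|I|=0,1,2,3,4$, this leaves $O(N^2)$, $O(N)$, $O(N)$, $O(1)$, $O(1)$ terms respectively. In each case the $I$-component of $W\Theta$ has norm $O(N^{-|I|/2})$. Summing the squares over $I$ proves the bound.

By \eqref{W}, a multiple $\Psi'$ of $\Psi$ by a phase evolves with the generator $\sum_ah_a+W$. Both $\Omega$ and $\Theta$ evolve with $\sum_ah_a$. Hence $\|\Psi'-\Omega\|\le\int_0^t\|W\Omega\|\,ds\le Ct$, and
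\[
\i\partial_t\langle\Theta,\Psi'\rangle=\langle W\Theta,\Psi'\rangle=\langle\Theta,W\Omega\rangle+O(t).
\]
Since $\langle\Theta,\Psi'\rangle=0$ at $t=0$, we get $|\langle\Theta,\Psi\rangle|\ge ct$ for small $t$. This proves \eqref{low}. \qed

\subsection{The dependence on $t$}

By \cite{Li}, there are $\mu>0$ and a positive normalized $\phi_*\in H^1$ with $\cL_-\phi_*=0$, where
\[
\cL_-=-\Delta-|\cdot|^{-1}*\phi_*^2+\mu .
\]
Zero is the simple, isolated, lowest eigenvalue of $\cL_-$. Take Coulomb potentials with $\lambda^{(1,1)}=\lambda^{(2,2)}=-\frac{1+s}2$ and $\lambda^{(1,2)}=\frac{s-1}2$. Then $\psi_t=\vphi_t=\e^{\i\mu t}\phi_*$ solves \eqref{hartree}. For perturbations $\e^{\i\mu t}(\phi_*+\epsilon\xi,\phi_*-\epsilon\xi)$ with $\xi=\xi_1+\i\xi_2$, the linearized equation is
\[
\dot\xi_1=\cL_-\xi_2,\qquad\dot\xi_2=-\cL_+\xi_1,\qquad\cL_+f=\cL_-f-2s\,\phi_*\big(|\cdot|^{-1}*(\phi_*f)\big).
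\]

We find a growing solution by the convexity argument of \cite{LMP}. Fix a real nonzero $\xi_1(0)\in C_c^\infty$ orthogonal to $\phi_*$. This orthogonality is preserved in time, so $U=\langle\xi_1,\cL_-^{-1}\xi_1\rangle$ is well defined. For large $s$ we have $\langle\xi_1(0),\cL_+\xi_1(0)\rangle=-\nu^2U(0)$ with some $\nu>0$. Put $\xi_2(0)=\nu\cL_-^{-1}\xi_1(0)$, and scale so that $\|\xi(0)\|=1$. Then the conserved quantity $\langle\xi_2,\cL_-\xi_2\rangle+\langle\xi_1,\cL_+\xi_1\rangle$ is zero. Therefore
\[
\dot U=2\langle\xi_1,\xi_2\rangle,\qquad\ddot U=4\langle\xi_2,\cL_-\xi_2\rangle\ge\dot U^2/U .
\]
So $\log U$ is convex with initial slope $2\nu$, and $\|\xi_1(t)\|^2\ge c\,\e^{2\nu t}$.

Let $\mathcal B$ consist of the data $(1+\epsilon^2)^{-1/2}(\phi_*+\epsilon\xi(0),\phi_*-\epsilon\xi(0))$ with $0\le\epsilon\le1$. Let $\Psi$ and $\Psi'$ be the many-body solutions for $\epsilon=0$ and $\epsilon=N^{-1/2}$. By unitarity,
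\[
\langle\Psi,\Psi'\rangle=(1+1/N)^{-N/2}\ge\e^{-1/2}\qquad\text{at all times.}
\]
Fix $t$, and put $\chi=\xi_1(t)/\|\xi_1(t)\|$ and $O=|\chi\rangle\langle\phi_*|+|\phi_*\rangle\langle\chi|$. The expectations of $O$ in the two Hartree orbitals of the first species are $o=0$ and $o'=2N^{-1/2}\|\xi_1(t)\|+O_t(N^{-1})$.

Let $\bar O=N_1^{-1}\sum_{b\in B_1}O_b$. We write $O_b-o=q_bO_bp_b+(O_b-o)q_b$ and use Lemma \ref{lem:pair} with $B=\emptyset$. This gives $\|(\bar O-o)\Psi\|^2\le C(\alpha+N^{-1})$, with $C$ independent of $t$. The same bound holds for the primed objects. Since
\[
(o'-o)\langle\Psi,\Psi'\rangle=\langle(\bar O-o)\Psi,\Psi'\rangle-\langle\Psi,(\bar O-o')\Psi'\rangle ,
\]
we obtain $\liminf_{N\to\infty}N(\alpha+\alpha')\ge c\|\xi_1(t)\|^2-C$. Part (2) follows, because $\alpha\le d_0^{(1,1)}$. \qed

\subsection{Semi-relativistic data of finite energy}

We trap a bump of unit energy at a very small scale. The many-body evolution is almost affine in its amplitude, whereas the Hartree evolution is not. Fix $N$. In this subsection $o(1)$ refers to a parameter $M\to\infty$, while the constants $c,C$ and the $O(t^2)$ terms are independent of $M$ and $N$. We write $S=S^{(1)}$ and $L=1+S$.

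Let $A_2=0$ and $A_1=M^2|x|\,1(|x|\le1)\,e_\vartheta$, where $e_\vartheta$ is the azimuthal unit vector. This field is divergence free and tangent to spheres. Hence $D_{A_1}^2=-\Delta+M^4|x|^2$ on smooth radial functions supported in the unit ball. Let $f$ be $\e^{-M^2|x|^2/2}$ times a fixed smooth radial cutoff, which is supported in that ball and equals one near the origin. Normalize $f$ by $\|f\|^2=1/M$.

Then $\|(D_{A_1}^2-3M^2)f\|=o(1)$. With $s_M=\sqrt{m_1^2+3M^2}$, the spectral theorem gives $\|(S-s_M)f\|_{\cQ}=o(1)$. Consequently $\|f\|_{\cQ}\le C$, and for $|s|\le1$,
\begin{equation}\label{quasi}
\e^{-\i sS}f=\e^{-\i ss_M}f+o(1)\ \text{ in }\cQ,\qquad\langle Lf,(u^{(1,1)}*|f|^2)f\rangle=c_1+o(1).
\end{equation}
Here $c_1=\sqrt3\,\lambda^{(1,1)}\cD(\rho,\rho)\ne0$, with $\rho=\pi^{-3/2}\e^{-|x|^2}$.

Fix normalized $\chi,\vphi_0\in C_c^\infty$ with $\chi$ supported in $\{|x|>1\}$. For $z\in\{0,1,2,3\}$, let $\psi_0^z$ be the normalization of $\chi+zf$. The norms $E_0$ of these data are bounded independently of $M$. We test with the functional
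\[
J(\gamma)=\langle Lf,\gamma\,\psi_t^0\rangle,\qquad\text{which satisfies}\quad|J(\gamma)|\le C\tr|L^{1/2}\gamma L^{1/2}| .
\]

Expand the tensor product in $\Psi^z_{N,0}$. Since $\|f\|=o(1)$, the terms with two or more factors $f$ are $o(1)$ in the norm $\|\Lt^{1/2}\cdot\|$. The evolution is bounded in this norm uniformly in $M$. So $\Psi^z_{N,t}$ is affine in $z$ up to $o(1)$ in this norm, and it equals $\Psi^0_{N,t}+o(1)$ in $L^2$. It follows that
\[
J(\gamma_{N,t}^{(1,0),z})=\big\langle\langle\psi_t^0|_1\Psi^z_{N,t},\ \langle Lf|_1\Psi^z_{N,t}\big\rangle
\]
is affine in $z$ up to $o(1)$.

On the Hartree side, \eqref{vb} gives $\|(u*(\overline{f_1}f_2))f_3\|\le C\|f_1\|\|f_2\|_{\cQ}\|f_3\|_{\cQ}$. Gronwall's inequality in $L^2$ then shows that $\|\psi_t^z-\psi_t^0\|=o(1)$. Thus $J(P_t^{(1,0),z})=\langle Lf,\psi_t^z\rangle+o(1)$. By \eqref{tri}, $\psi_t^z$ differs in $\cQ$ by $O(t^2)+o(1)$ from the first Picard iterate for the data $(\chi+zf,\vphi_0)$. This iterate is a cubic polynomial in $z$. By \eqref{quasi}, the pairing of $Lf$ with its leading coefficient is $-\i c_1t\,\e^{-\i ts_M}+o(1)$.

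Hence the third finite difference in $z$ of $J(\gamma_{N,t}^{(1,0),z}-P_t^{(1,0),z})$ has modulus at least $6|c_1|t-Ct^2-o(1)$. For small $t$ and large $M$, one of the four data therefore satisfies $d_1^{(1,0)}(t)\ge c_0t$. \qed

\appendix

\section{Proof of Lemma \ref{lem:st}}\label{app:st}

In the magnetic case the lemma follows from $|v_{ab}|\le C\Lambda_a\le\delta L_a+C_\delta$, valid for every $\delta>0$.

In the semi-relativistic case, let $\lambda_{ab}$ be the coupling constant of the pair $a,b$. We show that, for $N\ge N_0$,
\begin{equation}\label{coul}
\Big(1-\frac\varepsilon2\Big)\sum_a|\nabla_a|+\sum_{a<b}\frac{g_{ab}\lambda_{ab}}{|x_a-x_b|}\ge0\qquad\text{on }L^2(\R^{3N}).
\end{equation}
This implies the lemma. Indeed, if we put the particles outside $I$ into a product state and dilate it to infinity, we see that \eqref{coul} also holds with both sums restricted to $I$. The diamagnetic inequality for the heat kernel and subordination give $\langle\Phi,S_a\Phi\rangle\ge\langle|\Phi|,|\nabla_a||\Phi|\rangle$. Finally, $v_{ab}-\lambda_{ab}|x_a-x_b|^{-1}$ is bounded.

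For one species, \eqref{coul} is due to Lieb and Yau \cite{LY}. Like them, we divide the particles into two groups, an idea of L\'evy-Leblond \cite{LL}. We combine this with Onsager's smearing \cite{On}; see also \cite{Lew}.

The formula $\langle f,|\nabla|f\rangle=\mathrm{const}\iint|f(x)-f(y)|^2|x-y|^{-4}\,dx\,dy$ shows that taking absolute values lowers the kinetic energy, and that the kinetic energy is convex in the density. So it suffices to consider a normalized $\Phi\ge0$ that is symmetric within each species. Let $\E$ be the expectation with respect to $\Phi^2$. For distinct particles $a,b$ of species $i,j$, put
\[
\tau_i=\langle\Phi,|\nabla_a|\Phi\rangle,\qquad\tau=\tau_1+\tau_2,\qquad I_{ij}=\E|x_a-x_b|^{-1}\le C\tau .
\]
With $n=\lfloor\frac12\min(N_1,N_2)\rfloor$, it is enough to prove
\begin{equation}\label{goal}
(1-\varepsilon)(R\tau_1+R^{-1}\tau_2)+\frac12\sum_{i,j}\mathsf M_{ij}I_{ij}\ge-Cn^{-1/2}\tau .
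\end{equation}

Choose disjoint sets $\mathcal X,\mathcal Y$, each with $n$ particles of each species. Let $\rho_i$ be the conditional density of a particle of species $i$ in $\mathcal X$, given the positions of the particles in $\mathcal Y$. By convexity, $\E\,\cT(\rho_i)\le\tau_i$. For every set $\mathcal G\not\ni a$ of at most $2n$ particles, Hardy's inequality gives $\max_{b\in\mathcal G}|x_a-x_b|^{-2}\le8n(-\Delta_a)$. Taking square roots, we obtain
\begin{equation}\label{nn}
\E\max_{b\in\mathcal G}|x_a-x_b|^{-1}\le C\sqrt n\,\tau .
\end{equation}

Let $\mathcal Z\in\{\mathcal X,\mathcal Y\}$. For $a\in\mathcal Z$, let $\delta_a$ be the distance from $x_a$ to the nearest other particle of $\mathcal Z$, and let $0<s_a\le\delta_a/2$. Spread particle $a$ uniformly over the sphere of radius $s_a$ around $x_a$. Let $\mu_i$ be the average of these probability measures over the particles of species $i$ in $\mathcal Z$. For a real symmetric matrix $\mathsf M'\ge0$ we have $\sum_{i,j}\mathsf M'_{ij}\cD(\mu_i-\rho_i,\mu_j-\rho_j)\ge0$. Taking expectations and using Newton's theorem gives
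\begin{equation}\label{ons}
\sum_{i,j}\mathsf M'_{ij}\big(I_{ij}-2J_{ij}+\E\,\cD(\rho_i,\rho_j)\big)\ge-C\Big(\frac\tau n+\max_{a,j}\E\Big[\frac1{ns_a}+\int_{|y-x_a|<s_a}\frac{\rho_j(y)\,dy}{|y-x_a|}\Big]\Big).
\end{equation}
Here $J_{ij}=\E\int\rho_j(y)|y-x_a|^{-1}dy$, with $a\in\mathcal Z$ of species $i$. We show that the right side is $O(n^{-1/2}\tau)$ for a suitable choice of $s_a$.

If $\mathcal Z=\mathcal X$, then $J_{ij}=\E\,\cD(\rho_i,\rho_j)$. Take $s_a=\min(\delta_a/2,s)$ with $1/s=\sqrt n\,(\cT(\rho_1)+\cT(\rho_2))$. By \eqref{nn}, $\E(ns_a)^{-1}\le Cn^{-1/2}\tau$. By the Hardy--Littlewood--Sobolev and Sobolev inequalities, the conditional expectation of the integral in \eqref{ons} is at most
\[
s\iint\frac{\rho_i(x)\rho_j(y)}{|x-y|^2}\,dx\,dy\le Cs\,\cT(\rho_i)\cT(\rho_j)\le Cn^{-1/2}\big(\cT(\rho_1)+\cT(\rho_2)\big).
\]

If $\mathcal Z=\mathcal Y$, then $J_{ij}=I_{ij}$. Take $s_a=\delta_a/2$, so that \eqref{nn} again controls $\E(ns_a)^{-1}$. Let $a'\in\mathcal X$ be of species $j$. The expectation of the integral in \eqref{ons} equals
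\[
\E\big[1(|x_{a'}-x_a|<s_a)\,|x_{a'}-x_a|^{-1}\big].
\]
Let $\mathcal G$ consist of $a'$ and the particles of species $j$ in $\mathcal Y\setminus\{a\}$. On the event in the indicator, $a'$ is the unique particle of $\mathcal G$ closest to $a$. The particles of $\mathcal G$ are exchangeable and $|\mathcal G|\ge n$. So the expectation is at most $n^{-1}\E\max_{b\in\mathcal G}|x_a-x_b|^{-1}\le Cn^{-1/2}\tau$.

Now write $\mathsf M=\mathsf M^+-\mathsf M^-$ with $\mathsf M^\pm\ge0$. We add \eqref{ons} for $(\mathcal X,\mathsf M^+)$ and for $(\mathcal Y,\mathsf M^-)$. This gives
\[
\sum_{i,j}\mathsf M_{ij}I_{ij}\ge\E\sum_{i,j}\mathsf M_{ij}\cD(\rho_i,\rho_j)-Cn^{-1/2}\tau .
\]
Together with (ST) and $\E\,\cT(\rho_i)\le\tau_i$, this proves \eqref{goal}. \qed

\section{Proof of Theorem \ref{thm:wp}}\label{app:wp}

We use only \eqref{vb}, \eqref{tri} and Lemma \ref{lem:st}, none of which depends on Theorem \ref{thm:wp}. By \eqref{tri}, the nonlinearity in \eqref{hartree} is given by a bounded real trilinear map on $\cQ_1\times\cQ_2$. The contraction principle yields a unique maximal mild solution, which depends smoothly on the data. It is global if its norm stays bounded. The masses are conserved because the potentials $U_a=h_a-S_a$ are real.

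For the energy we use the interaction picture, as in \cite[Appendix B]{AHH}. The function $\e^{\i tS_a}\phi_a$ is $C^1$ in $\cQ$, with derivative $-\i\e^{\i tS_a}U_a\phi_a$. Therefore
\[
\partial_t\langle\Omega,H_N\Omega\rangle=\sum_a\Big(2\im\langle S_a\phi_a,U_a\phi_a\rangle+2\re\langle\partial_t\phi_a,U_a\phi_a\rangle\Big)=0 ,
\]
where the brackets pair $\cQ$ with its dual. Lemma \ref{lem:st}, applied to $\Omega$ for any large admissible $N$, now gives $\|\phi_a\|_{\cQ}\le C$ for all times. The bound on the distance between two solutions follows from \eqref{tri} and Gronwall's inequality.

In the semi-relativistic case, \eqref{tri} also holds in $H^1_A$, so the system is locally well-posed there. Since $|\nabla|\phi_b|^2|\le2|\phi_b||D_b\phi_b|$, the Cauchy--Schwarz inequality and \eqref{vb} give
\[
\|\Lambda_a(\bar v_{ab}\phi_a)\|\le\|\bar v_{ab}\|_\infty\|\Lambda_a\phi_a\|+2\|D_b\phi_b\|\,\|v_{ab}(\phi_a\otimes\phi_b)\|\le C\big(\|\Lambda_a\phi_a\|+\|\Lambda_b\phi_b\|\big).
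\]
Here $C$ depends on the solution only through its $\cQ$-norms. Gronwall's inequality gives the exponential bound. \qed

\end{document}
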